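\documentclass[leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\A}{\mathcal A}
\newcommand{\Sc}{\mathcal S}
\newcommand{\Hw}{\mathcal H}
\newcommand{\BMO}{\mathcal{BMO}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Wavelets on quantum Euclidean spaces and quantum tori]
{Wavelet approach to Hardy spaces on quantum Euclidean spaces and quantum tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hong and Yin described Mei's operator-valued Hardy and BMO spaces on the
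line by Meyer's wavelets. We prove such a description when the variables
do not commute. On every quantum Euclidean space and every quantum torus,
Meyer's basis, quantized with an explicit ordering, characterizes the
column Hardy spaces for all $0<p<\infty$ and the column BMO norm. On
$\T^d_\theta$ we determine exactly which groupings of the wavelet
generations are completely unconditional in $H_1=H_1^c+H_1^r$. Single
generations have this property, for some ordering, if and only if $\theta$
is rational, but a suitable grouping exists for every $\theta$. Hence
$H_1(\T^d_\theta)$ always has a completely unconditional
finite-dimensional decomposition.
\end{abstract}

\maketitle

\section{Introduction}

Our aim is to extend the wavelet description of operator-valued Hardy
spaces to spaces whose coordinates do not commute. Two lines of research
lead to this problem. The first is the theory of noncommutative Hardy
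spaces. It grew out of the martingale inequalities of Pisier and Xu
\cite{PX}, and Mei \cite{Mei} developed it for functions on $\R^d$ with
values in a von Neumann algebra $\M$. It was later carried to quantum tori
by Chen, Xu and Yin \cite{CXY} and to quantum Euclidean spaces by
Gonz\'alez-P\'erez, Junge and Parcet \cite{GJP}. Xia, Xiong and Xu
\cite{XXX} characterized the Hardy spaces of quantum tori by smooth
Littlewood-Paley decompositions. These decompositions are redundant, so
they give neither a basis nor a family of projections.

The second is the search for unconditional bases of $H_1$, from Maurey
\cite{Ma}, Carleson \cite{Ca} and Wojtaszczyk \cite{Wo} to Meyer's wavelets
\cite{Me}. Hong and Yin \cite{HY} joined the two lines. They proved that
Meyer's basis of $L_2(\R)$ characterizes Mei's spaces $H_p^c(\R,\M)$,
$1\le p<\infty$, and $BMO^c(\R,\M)$. They deduced that it is completely
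unconditional in $H_1(\R)$ for the operator space structure given by
$H_1^c+H_1^r$. For the structure induced by $L_1$, no basis has this
property, by a theorem of Ricard \cite{Ri}. Later work \cite{HWW,FHW}
treats other underlying spaces, all of them commutative. Hong and Yin
presented this semi-commutative case as a first step towards wavelet
methods in noncommutative analysis. We know of no wavelet characterization
of Hardy spaces in which the variables themselves fail to commute.

Let $(\psi_I^\epsilon)$ be Meyer's basis, and let $u_\xi$ be the Weyl
unitaries generating $\R^d_\theta$ or $\T^d_\theta$. An \emph{ordering} is
a measurable unimodular function $\omega$ of the frequency. Every ordering
gives an orthonormal system
$$w_I^\epsilon=\int\widehat{\psi_I^\epsilon}(\xi)\,\omega(\xi)\,u_\xi\,d\xi .$$
The choice $\omega=1$ is the Weyl quantization. As in \cite{HY}, the
projection $Q_jx$ of $x$ onto the $j$-th generation plays the role of a
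martingale difference, so our square function is
$(\sum_j|Q_jx|^2)^{1/2}$. The choice of $\omega$ matters for the following
reason. Meyer's wavelets owe their orthogonality to frequency shifts by
$2^j\Z^d$. A column square function is unaffected by such a shift if the
shift is a multiplication from the left. But these left multiplications do
not commute with one another. We correct them by translations of length
$O(2^{-j})$, and then absorb the phases of all scales into one ordering
$\omega_\theta$.

With this ordering the wavelet spaces coincide with $H_p^c$ for all
$0<p<\infty$, and the two column BMO norms are equivalent, with constants
independent of $\theta$ and $\M$ (Theorems \ref{hardy} and \ref{bmo}). The
adjoint basis does the same for rows. For $\theta=0$, $d=1$ and $p\ge1$
these are the norm equivalences of \cite{HY}. One would like a single
ordering to serve both rows and columns, as it does when $\theta=0$. On
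quantum tori we show that at $p=1$ this is possible exactly for rational
$\theta$. More precisely, Theorem \ref{crit} gives a necessary and
sufficient arithmetic condition for a grouping of the generations to be
completely unconditional in $H_1$. Every $\theta$ admits such a grouping.

Section 2 fixes the notation and defines the Hardy and BMO spaces.
Section 3 constructs the wavelets, and Section 4 compares the wavelet
spaces with the usual ones. Section 5 treats complete unconditionality and
ends with what remains open.

We write $A\lesssim B$ for $A\le cB$, also between positive operators, and
$A\approx B$ for a two-sided estimate. Unless stated otherwise, $c$ may
depend on $d$, $p$ and fixed auxiliary functions and constants, but not on
$\theta$ or $\M$.

\section{Preliminaries}

\subsection{Quantum Euclidean spaces and quantum tori}
Let $\theta$ be a real antisymmetric $d\times d$ matrix. Let $\Lambda$ be
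$\R^d$ with Lebesgue measure (the Euclidean case) or $\Z^d$ with counting
measure (the torus case). The twisted group von Neumann algebra $\A_\theta$
is generated by unitaries $u_\xi$, $\xi\in\Lambda$, with
$$u_\xi u_\eta=e^{\pi i\xi\cdot\theta\eta}u_{\xi+\eta}.$$
Its trace sends $\int f(\xi)u_\xi\,d\xi$ to $f(0)$; see \cite{CXY,GJP}. For
$\theta=0$ it is $L_\infty(\R^d)$ or $L_\infty(\T^d)$.

Let $\M$ be a von Neumann algebra with a normal semifinite faithful trace.
Put $\N=\A_\theta\bar\otimes\M$, with the tensor trace $\tau$. Every
$x\in L_2(\N)$ has an expansion $x=\int u_\xi\otimes\hat x(\xi)\,d\xi$, and
Plancherel's formula holds. We call the support of $\hat x$ the
\emph{spectrum} of $x$. Let $\Sc$ be the linear span of the elements
$\int f(\xi)u_\xi\,d\xi\otimes b$, where
$f\in C_c^\infty(\R^d\setminus\{0\})$ and $b\in\M$ has supports of finite
trace. It is contained in $L_p(\N)$ for all $0<p\le\infty$.

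The translations $\alpha_s(u_\xi)=e^{2\pi is\cdot\xi}u_\xi$, $s\in\R^d$, are
trace preserving automorphisms of $\N$. For $\lambda\in\Lambda$,
\begin{equation}\label{left}
\widehat{u_\lambda x}(\xi)=e^{\pi i\lambda\cdot\theta\xi}\,\hat x(\xi-\lambda),
\qquad u_\lambda x=\alpha_{-\theta\lambda}(x)\,u_\lambda .
\end{equation}
We write $\rho(D)$ for the Fourier multiplier with symbol $\rho$, and
$k*x=\int_{\R^d}k(s)\alpha_{-s}(x)\,ds$ for $k\in L_1(\R^d)$. With
$|x|^2=x^*x$, the operator Cauchy-Schwarz inequality reads
\begin{equation}\label{CS}
\Big|\sum_ik_i*x_i\Big|^2\le\Big(\sum_i\|k_i\|_1\Big)\sum_i|k_i|*|x_i|^2 .
\end{equation}

Given $0<p<\infty$, fix $m>\max(2d/p,\,d+1)$ and put
$$K_j(s)=2^{jd}(1+2^j|s|)^{-m},\qquad j\in\Z .$$
Let $\beta_j$ be the indicator of the ball $\{|s|<2^{-j}\}$, normalized in
$L_1$. Elementary estimates of these kernels give
\begin{gather}
\alpha_h(K_j*a)\le(1+2^j|h|)^m\,K_j*a\qquad(a\ge0),\label{slow}\\
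K_j\le2^{|j-l|m}K_l,\qquad K_j*K_l\lesssim K_j\quad(l\ge j).\label{KK}
\end{gather}
If $\rho\in C_c^\infty(\R^d)$ and $|h|\lesssim2^{-j}$, then \eqref{CS} gives
\begin{equation}\label{mult}
|\alpha_h\rho(2^{-j}D)x|^2\lesssim K_j*|x|^2 .
\end{equation}
In particular,
\begin{equation}\label{band}
|y|^2\lesssim K_j*|y|^2\quad\text{if $y$ has spectrum in }\{|\xi|\lesssim2^j\}.
\end{equation}

\subsection{Hardy spaces}
Let $P_t=e^{-2\pi t|D|}$ be the Poisson semigroup, and put
$|\nabla P_tx|^2=|\partial_tP_tx|^2+\sum_k|2\pi D_kP_tx|^2$. The column
Lusin function of $x\in\Sc$ is
$$S_c(x)=\Big(\int_0^\infty\!\!\int_{|s|<t}\alpha_s\big(|\nabla P_tx|^2\big)
\frac{ds\,dt}{t^{d-1}}\Big)^{1/2}.$$
The space $H_p^c$ is the completion of $\Sc$ for
$\|x\|_{H^c_p}=\|S_c(x)\|_p$. The row space $H_p^r$ is defined by
$\|x\|_{H_p^r}=\|x^*\|_{H_p^c}$. For $p\ge1$ and $\theta=0$ these are the
spaces of \cite{Mei}. For $p\ge1$ on $\T^d_\theta$ they are the mean zero
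parts of the spaces of \cite{CXY}, by \cite{XXX} and Lemma \ref{LP} below.

We fix a smooth $\varphi\ge0$ which is positive exactly on
$\{1/2<|\xi|<2\}$ and satisfies $\sum_j\varphi(2^{-j}\xi)=1$ for
$\xi\ne0$. We put $\Delta_j=\varphi(2^{-j}D)$.

\subsection{BMO spaces}
For $x\in\N$ and a cube $Q\subset\R^d$, let
$x_Q=|Q|^{-1}\int_Q\alpha_s(x)\,ds$. As in \cite{Mei,CXY,GJP}, put
$$\|x\|_{BMO^c}=\sup_Q\Big\|\frac1{|Q|}\int_Q|\alpha_s(x)-x_Q|^2ds\Big\|_\infty^{1/2}.$$
We use the classical Littlewood-Paley description of BMO (see \cite{FJ}).
For a bounded continuous function $f$ on $\R^d$ with values in a Hilbert
space,
$$\|f\|_{BMO}^2\approx\sup_{n\in\Z}\Big\|\beta_n*\sum_{j\ge n}\|\Delta_jf\|^2\Big\|_\infty .$$
Apply it to $f(s)=\alpha_s(x)h$, and take the supremum over the unit
vectors $h$ of the space on which $\N$ acts. This gives
\begin{equation}\label{carleson}
\|x\|^2_{BMO^c}\approx\sup_{n\in\Z}\Big\|\beta_n*\sum_{j\ge n}|\Delta_jx|^2\Big\|_\infty .
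\end{equation}

\section{Wavelets}

Let $\gamma\ge0$ be Meyer's function. It is smooth and even, equals $1$ on
$[-\frac13,\frac13]$, vanishes outside $(-\frac23,\frac23)$, and satisfies
$\sum_{n\in\Z}\gamma(t+n)^2=1$. Put
$$\Gamma(\xi)=\prod_{k=1}^d\gamma(\xi_k),\qquad
\Gamma_\nu(\xi)=\Gamma(\xi)\Gamma(\xi+\nu)\quad(\nu\in\Z^d).$$
Then $\Gamma_\nu=0$ unless $\nu\in\{-1,0,1\}^d$, and
$\Gamma_\nu\in C_c^\infty(\R^d\setminus\{0\})$ for $\nu\ne0$.

Let $(\psi_I^\epsilon)$ be the real wavelet basis of \cite{Me} whose scaling
function has Fourier transform $\Gamma$. Here $I$ runs over the dyadic
cubes and $1\le\epsilon<2^d$. The $j$-th generation consists of the cubes
of side $2^{-j}$. In the torus case we periodize, keep only $j\ge0$, and
add the constant function. For any ordering $\omega$, the elements
$w_I^\epsilon$ of the introduction (with $1$ in the torus case) form an
orthonormal basis of $L_2(\A_\theta)$. For $x\in L_2(\N)$ let
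$\la x,w_I^\epsilon\ra\in L_2(\M)$ be its coefficients, and put
$$Q_jx=\sum_{\ell(I)=2^{-j}}\sum_\epsilon w_I^\epsilon\otimes\la x,w_I^\epsilon\ra .$$
In the torus case $Q_j=0$ for $j<0$. We have $Q_j=\Pi_{j+1}-\Pi_j$, where
$\Pi_j$ is the projection onto the $j$-th scaling space. The usual formula
for that projection, conjugated by $\omega$, is
\begin{equation}\label{Pi}
\widehat{\Pi_jx}(\xi)=\sum_{\nu\in\Z^d}\Gamma(2^{-j}\xi)\,\Gamma(2^{-j}\xi-\nu)\,
\frac{\omega(\xi)}{\omega(\xi-2^j\nu)}\,\hat x(\xi-2^j\nu).
\end{equation}
Thus $\Pi_j$ fixes the elements with spectrum in
$\{|\xi|_\infty\le2^j/3\}$, and it annihilates those with spectrum in
$\{|\xi|_\infty\ge2^{j+1}/3\}$. So $Q_j$ only involves frequencies with
$2^j/3\le|\xi|_\infty\le2^{j+2}/3$.

\begin{lemma}\label{order}
There is an ordering $\omega_\theta$, equal to $1$ if $\theta=0$, for which
\begin{equation}\label{fold}
\Pi_jx=\Gamma_0(2^{-j}D)x+\sum_{\nu\ne0}c_{j,\nu}\,u_{2^j\nu}\,
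\alpha_{z_{j,\nu}}\big(\Gamma_\nu(2^{-j}D)x\big)
\end{equation}
for all $j$ (all $j\ge0$ in the torus case), where $|c_{j,\nu}|=1$ and
$|z_{j,\nu}|\le d^2\,2^{-j}$.
\end{lemma}

\begin{proof}
Choose an antisymmetric integer matrix $\kappa_j$ whose entries differ from
those of $4^j\theta$ by at most $1/2$. For $1\le k\le d$, define an
operator on functions on $\Lambda$ by
$$T_{j,k}f(\xi)=\exp\big(\pi i\,2^{-j}(\kappa_j\xi)_k\big)\,f(\xi-2^je_k).$$
The products $T_{j,k}T_{j,l}$ and $T_{j,l}T_{j,k}$ differ by the factor
$\exp(2\pi i(\kappa_j)_{kl})=1$. So $\nu\mapsto T_j^\nu=\prod_kT_{j,k}^{\nu_k}$
is an action of $\Z^d$. By \eqref{left}, $T_{j,k}\hat x$ is the Fourier
transform of $u_{2^je_k}\alpha_z(x)$, where
$z=2^{-j-1}(4^j\theta-\kappa_j)e_k$. Hence, for $\nu\in\{-1,0,1\}^d$, the
function $T_j^\nu\hat x$ is the Fourier transform of
$c_{j,\nu}u_{2^j\nu}\alpha_{z_{j,\nu}}(x)$, with $c_{j,\nu}$ and
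$z_{j,\nu}$ as in the statement.

Let $C_j=\Lambda\cap[-2^{j-1},2^{j-1})^d$. A unimodular function $f$ on
$C_j$ has a unique $T_j$-invariant extension to $\Lambda$, namely
$\sum_\nu T_j^\nu(f1_{C_j})$, and this extension is unimodular. We define
$T_j$-invariant functions $\omega_j$ by induction. In the torus case,
$\omega_0$ is the extension of $1$ from $C_0=\{0\}$. In the Euclidean case,
fix $j_*$ such that $\kappa_j=0$ for $j\le j_*$, and take $\omega_j=1$ for
$j\le j_*$. From then on, $\omega_{j+1}$ is the $T_{j+1}$-invariant
extension of $\omega_j|_{C_{j+1}}$. The limit
$\omega_\theta=\lim_j\omega_j$ exists and equals $\omega_j$ on $C_{j+1}$
for every $j$.

In a nonzero term of \eqref{Pi}, both $\xi$ and $\xi-2^j\nu$ lie in
$C_{j+1}$. So $\omega_\theta$ may be replaced there by $\omega_j$. The
invariance of $\omega_j$ says that
$$T_j^\nu f(\xi)=\frac{\omega_j(\xi)}{\omega_j(\xi-2^j\nu)}\,f(\xi-2^j\nu).$$
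Therefore $\widehat{\Pi_jx}=\sum_\nu T_j^\nu\big(\Gamma_\nu(2^{-j}\cdot)\hat x\big)$,
which is \eqref{fold}.
\end{proof}

For $\omega=\omega_\theta$, formula \eqref{fold} shows that $Q_j$ preserves
$\Sc$ and extends weak* continuously to $\N$. Let $F_jx$ denote the sum
over $\nu\ne0$ in \eqref{fold}. Then
\begin{equation}\label{split}
Q_j=G_j+F_{j+1}-F_j,\qquad G_j=\Gamma_0(2^{-j-1}D)-\Gamma_0(2^{-j}D),
\end{equation}
and $G_j=\rho(2^{-j}D)$ for a fixed $\rho\in C_c^\infty(\R^d\setminus\{0\})$.

For $x\in\Sc$ and $x\in\N$ respectively, we define
$$\|x\|_{\Hw_p^c}=\Big\|\Big(\sum_j|Q_jx|^2\Big)^{1/2}\Big\|_p,\qquad
\|x\|_{\BMO^c}=\sup_{n\in\Z}\Big\|\beta_n*\sum_{j\ge n}|Q_jx|^2\Big\|_\infty^{1/2}.$$
The space $\Hw_p^c$ is the completion of $\Sc$. The space $\Hw_p^r$ is
defined in the same way with $|(Q_jx)^*|^2$.

\section{Comparison with the usual Hardy and BMO spaces}

In this section $\omega=\omega_\theta$.

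\begin{theorem}\label{hardy}
Let $0<p<\infty$. On $\R^d_\theta$ and on $\T^d_\theta$ we have
$$\Hw_p^c=H_p^c$$
with equivalent (quasi-)norms. The constants do not depend on $\theta$ or
$\M$.
\end{theorem}

The proof needs two lemmas. The first is an estimate of $g_\lambda^*$ type.
For $p<2$ it rests on a trace inequality that is familiar from
noncommutative martingales \cite{PX,BCPY} and is also used in \cite{HY}.
Let $0<q<1$, $\eps>0$ and $\Phi(t)=(\eps+t)^q-\eps^q$. If $0\le X\le Y$ are
in $L_1(\N)\cap\N$, then
\begin{equation}\label{trace}
q\,\tau\big((Y-X)(\eps+Y)^{q-1}\big)\le\tau\Phi(Y)-\tau\Phi(X)
\le\tau\big((Y-X)(\eps+Y)^{q-1}\big).
\end{equation}
Indeed, with $X_t=X+t(Y-X)$, the middle term equals
$$q\int_0^1\tau\big((Y-X)(\eps+X_t)^{q-1}\big)\,dt .$$
Now $t(\eps+Y)\le\eps+X_t\le\eps+Y$, and the power $q-1$ is operator
decreasing. Both bounds follow.

\begin{lemma}\label{key}
Let $0<p<\infty$ and $C_0\ge1$. Let $a_j\in L_1(\N)\cap\N$ be positive with
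$a_j\le C_0K_j*a_j$. Then, with a constant depending also on $C_0$,
$$\Big\|\sum_jK_j*a_j\Big\|_{p/2}\lesssim\Big\|\sum_ja_j\Big\|_{p/2}.$$
\end{lemma}

\begin{proof}
By monotone convergence we may assume that the family is finite. Put
$q=p/2$, $A_n=\sum_{j\le n}a_j$ and $S_n=\sum_{j\le n}K_j*a_j$. Let $A$ and
$S$ be the full sums. The case $q=1$ is clear.

Let $q>1$, with conjugate index $q'$. The semigroup $(P_t)$ is positive,
unital, trace preserving and symmetric. By the maximal inequality of Junge
and Xu \cite{JX}, for every $y\ge0$ in $L_{q'}(\N)$ there is $Y$ with
$P_ty\le Y$ for all $t>0$ and $\|Y\|_{q'}\lesssim\|y\|_{q'}$. Since
$m>d+1$, we have $K_j*y\lesssim P_{2^{-j}}y$. Hence
$$\tau(Sy)=\sum_j\tau\big(a_j(K_j*y)\big)\lesssim\tau(AY)\lesssim\|A\|_q\|y\|_{q'},$$
and duality gives the claim.

Let $q<1$. The hypothesis and \eqref{slow} give, for every $s$,
$$\eps+A_n\le C_0(\eps+S_n)\le C_0(1+2^n|s|)^m\,\alpha_s(\eps+S_n).$$
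Raise this to the power $q-1$ and integrate against $K_n$. Since $mq>d$,
$$K_n*(\eps+S_n)^{q-1}\le C_0^{1-q}\int_{\R^d}\frac{ds}{(1+|s|)^{mq}}\;
(\eps+A_n)^{q-1}\lesssim(\eps+A_n)^{q-1}.$$
Using both halves of \eqref{trace}, we obtain
\begin{align*}
\tau\Phi(S)&\le\sum_n\tau\big((K_n*a_n)(\eps+S_n)^{q-1}\big)
=\sum_n\tau\big(a_n\,K_n*(\eps+S_n)^{q-1}\big)\\
&\lesssim\sum_n\tau\big(a_n(\eps+A_n)^{q-1}\big)\le q^{-1}\tau\Phi(A).
\end{align*}
As $\eps\downarrow0$, $\Phi(t)$ increases to $t^q$. This completes the proof.
\end{proof}

For $p\ge1$, on $\R^d$ and on quantum tori, the first assertion of the next
lemma is due to Xia, Xiong and Xu \cite{XXX}.

\begin{lemma}\label{LP}
Let $0<p<\infty$. For $x\in\Sc$ we have
$\|x\|_{H_p^c}\approx\|(\sum_j|\Delta_jx|^2)^{1/2}\|_p$. Moreover:
\begin{enumerate}[{\rm(i)}]
\item if $\rho\in C_c^\infty(\R^d\setminus\{0\})$ and $|h_j|\lesssim2^{-j}$, then
$$\Big\|\Big(\sum_j|\alpha_{h_j}\rho(2^{-j}D)x|^2\Big)^{1/2}\Big\|_p\lesssim\|x\|_{H_p^c};$$
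\item if $(y_j)$ is a finite family in $\Sc$ and $y_j$ has spectrum in
$\{|\xi|\approx2^j\}$, then
$$\Big\|\sum_jy_j\Big\|_{H_p^c}\lesssim\Big\|\Big(\sum_j|y_j|^2\Big)^{1/2}\Big\|_p .$$
\end{enumerate}
The same statements hold for rows.
\end{lemma}

\begin{proof}
Put $b_j=\int_{2^{-j}}^{2^{1-j}}|t\nabla P_tx|^2\,dt/t$. Then
$$\sum_j\beta_j*b_j\lesssim S_c(x)^2\lesssim\sum_jK_j*b_j .$$
Since $\beta_j\lesssim K_j\lesssim K_j*\beta_j$, the elements
$a_j=\beta_j*b_j$ satisfy $a_j\lesssim K_j*b_j\lesssim K_j*a_j$. So Lemma
\ref{key} gives $\|x\|_{H_p^c}^2\approx\|\sum_jK_j*b_j\|_{p/2}$.

Let $2^{-j}\le t\le2^{1-j}$. The function
$\varphi(2^{-j}\xi)/(t\partial_te^{-2\pi t|\xi|})$ is the Fourier transform
of a kernel dominated by $cK_j$. By \eqref{CS} and integration in $t$, we
get $|\Delta_jx|^2\lesssim K_j*b_j$. This proves one inequality.

For the other, write each component of $t\nabla P_tx$ as
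$\sum_lk_{t,l}*\Delta_lx$, where $\hat k_{t,l}$ is the symbol of that
component times a smooth cutoff to $|\xi|\approx2^l$. Then
$|k_{t,l}|\lesssim\eta_{l-j}K_l$ with $\eta_i=\min(2^i,2^{-(m+1)i})$. By
\eqref{CS} and \eqref{KK},
$$\sum_jK_j*b_j\lesssim\sum_{j,l}\eta_{l-j}\max(1,2^{(l-j)m})\,K_l*|\Delta_lx|^2
\lesssim\sum_lK_l*|\Delta_lx|^2 .$$
By \eqref{band}, Lemma \ref{key} applies to $a_l=|\Delta_lx|^2$. This
proves the equivalence.

In (i) and (ii), the spectral conditions and \eqref{mult} give, for a fixed
$L$,
$$|\alpha_{h_j}\rho(2^{-j}D)x|^2\lesssim\sum_{|l-j|\le L}K_l*|\Delta_lx|^2,\qquad
\Big|\Delta_l\sum_jy_j\Big|^2\lesssim\sum_{|j-l|\le L}K_j*|y_j|^2 .$$
Sum these inequalities and apply \eqref{band} and Lemma \ref{key}. The row
statements follow by taking adjoints.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hardy}]
Let $x\in\Sc$. Then $x=\sum_jQ_jx$ is a finite sum, and Lemma \ref{LP}(ii)
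gives $\|x\|_{H_p^c}\lesssim\|x\|_{\Hw_p^c}$. Conversely, by \eqref{fold}
and \eqref{split}, $Q_jx$ is a sum of a bounded number of terms
$v\,\alpha_h\rho(2^{-j}D)x$. Here $v$ is unitary, $|h|\lesssim2^{-j}$, and
$\rho$ belongs to a fixed finite subset of
$C_c^\infty(\R^d\setminus\{0\})$. Since $|vy|=|y|$, Lemma \ref{LP}(i) gives
$\|x\|_{\Hw_p^c}\lesssim\|x\|_{H_p^c}$.
\end{proof}

\begin{theorem}\label{bmo}
On $\R^d_\theta$ and on $\T^d_\theta$, every $x\in\N$ satisfies
$$\|x\|_{\BMO^c}\approx\|x\|_{BMO^c},$$
with constants independent of $\theta$ and $\M$.
\end{theorem}

\begin{proof}
For a positive family $a=(a_j)$, put
$\mathcal C(a)=\sup_n\|K_n*\sum_{j\ge n}a_j\|_\infty$. We have
$\beta_n\lesssim K_n$, and $K_n$ is dominated by a summable combination of
translates of $\beta_n$. Since translations are isometric, replacing $K_n$
by $\beta_n$ gives an equivalent quantity. By \eqref{KK}, if
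$a_j\lesssim\sum_{|l-j|\le L}K_l*b_l$ for all $j$, then
$\mathcal C(a)\lesssim\mathcal C(b)$.

For a fixed $L$ we have $Q_j=\sum_{|l-j|\le L}Q_j\Delta_l$ and
$\Delta_l=\sum_{|j-l|\le L}\Delta_lQ_j$. These identities hold on $L_2(\N)$
by \eqref{Pi}, and on $\N$ by weak* continuity. Also
$|Q_jy|^2\lesssim K_j*|y|^2$ for every $y\in\N$, by \eqref{fold} and
\eqref{mult}. Therefore
$$|Q_jx|^2\lesssim\sum_{|l-j|\le L}K_l*|\Delta_lx|^2,\qquad
|\Delta_lx|^2\lesssim\sum_{|j-l|\le L}K_j*|Q_jx|^2 .$$
So $\mathcal C((|Q_jx|^2)_j)\approx\mathcal C((|\Delta_jx|^2)_j)$, and
\eqref{carleson} finishes the proof.
\end{proof}

Taking adjoints, we see that the basis $((w_I^\epsilon)^*)$ characterizes
the row spaces in the same way. It is the basis associated with the
ordering $\overline{\omega_\theta(-\xi)}$.

\begin{remark}
Let $\theta=0$. The norms of \cite{HY} are built from
$$c_j=\sum_{\ell(I)=2^{-j}}\sum_\epsilon|\la x,w_I^\epsilon\ra|^2\,|I|^{-1}1_I$$
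instead of $|Q_jx|^2$. Since the wavelets decay rapidly, the Cauchy-Schwarz
inequality gives $c_j\lesssim K_j*|Q_jx|^2$ and $|Q_jx|^2\lesssim K_j*c_j$.
Clearly $c_j\lesssim K_j*c_j$. So Lemma \ref{key} and the first paragraph
of the last proof show that the two families define equivalent Hardy and
BMO norms. Thus Theorems \ref{hardy} and \ref{bmo} contain the norm
equivalences of \cite{HY}.
\end{remark}

\section{Completely unconditional decompositions}

From now on we work on $\T^d_\theta$ and take $p=1$. The spaces $H_1^c$ and
$H_1^r$ are continuously contained in $L_1(\N)$ (see \cite{Mei,CXY,XXX}).
We put $H_1=H_1^c+H_1^r$. As in \cite{HY}, the case $\M=B(\ell_2)$ defines
the operator space structure of $H_1(\T^d_\theta)$.

Given integers $0=j_0<j_1<j_2<\cdots$, we group the generations into
$$R_n=\Pi_{j_{n+1}}-\Pi_{j_n}=\sum_{j_n\le j<j_{n+1}}Q_j .$$
We call $(R_n)$ \emph{completely unconditional} if the finite sums
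$\sum_n\eps_nR_n$, with $\eps_n\in\{0,\pm1\}$, are uniformly bounded on
$H_1$ for $\M=B(\ell_2)$. In $\T^d$, and in the group of real matrices
modulo integer matrices, we use the supremum distance. Let $N_k$ be the
least number of closed balls of radius $2^{-j_k}$ that cover the set
$$\{2^{j_n}\theta\ \mathrm{mod}\ \Z\ :\ n\ge k\}.$$

\begin{theorem}\label{crit}
The following are equivalent:
\begin{enumerate}[{\rm(i)}]
\item $\sup_kN_k<\infty$;
\item for $\omega=\omega_\theta$, the sums $\sum_n\eps_nR_n$ are bounded on
both $H_1^c$ and $H_1^r$, uniformly in $(\eps_n)$ and $\M$;
\item $(R_n)$ is completely unconditional for some ordering $\omega$.
\end{enumerate}
\end{theorem}

For finite families we write $\|(y_n)\|_c=\|(\sum_n|y_n|^2)^{1/2}\|_1$ and
$\|(y_n)\|_r=\|(y_n^*)\|_c$. We need the following relative of Figiel's
estimate for shifts of the Haar system \cite{Fi}.

\begin{lemma}\label{shift}
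Let $(y_n)_{n\ge0}$ be a finite family in $\Sc$, where $y_n$ has spectrum
in $\{|\xi|\lesssim2^{j_n}\}$. Let $\delta_n\in\T^d$. Assume that for every
$k$ the set $\{\delta_n:n\ge k\}$ is covered by $M$ closed balls of radius
$2^{-j_k}$. Then
$$\|(\alpha_{\delta_n}y_n)\|_c\lesssim\sqrt M\,\|(y_n)\|_c ,$$
and the same holds for rows.
\end{lemma}

\begin{proof}
Cutting $\M$ by a projection, we may assume that $\tau$ is finite. Put
$a_n=K_{j_n}*|y_n|^2$. For $s\in\T^d$, let $[s]_n$ be the center of the
dyadic cube of side $2^{-j_n}$ containing $s$, and put
$b_n(s)=\alpha_{[s]_n}(a_n)$. By \eqref{band} and \eqref{slow},
$$\alpha_s(|y_n|^2)\lesssim b_n(s)\lesssim\alpha_s(a_n).$$
Let $v_n=(\eps+\sum_{k\le n}b_k)^{1/2}$ and $v_{-1}=\eps^{1/2}$, and let
$v$ be the last of the $v_n$. The function $v_k-v_{k-1}$ is positive and
constant on the dyadic cubes of side $2^{-j_k}$. Let $Z_k$ be the set of
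centers of the $k$-th covering, and put
$$W(s)=\eps^{1/2}+\sum_k\sum_{z\in Z_k}\sum_{\nu\in\{-1,0,1\}^d}
(v_k-v_{k-1})(s+z+2^{-j_k}\nu).$$
If $k\le n$, then $s+\delta_n$ lies in the same cube of side $2^{-j_k}$ as
one of the points $s+z+2^{-j_k}\nu$. Hence
$$v_n(s+\delta_n)\le W(s)\quad\text{for all }n,\qquad\text{and}\qquad
\int_{\T^d}\tau(W)\le3^dM\int_{\T^d}\tau(v).$$
Let $X=\sum_n\alpha_{\delta_n}(|y_n|^2)$, so that
$\alpha_s(X)\lesssim\sum_nb_n(s+\delta_n)$. By \eqref{trace} with $q=1/2$,
$$\int_{\T^d}\tau\big(\alpha_s(X)W(s)^{-1}\big)ds
\lesssim\sum_n\int_{\T^d}\tau(b_nv_n^{-1})\le2\int_{\T^d}\tau(v).$$
Since $\tau(X^{1/2})=\tau(\alpha_s(X)^{1/2})$ for every $s$, H\"older's
inequality gives
$$\tau(X^{1/2})\le\Big(\int_{\T^d}\tau\big(\alpha_s(X)W(s)^{-1}\big)ds\Big)^{1/2}
\Big(\int_{\T^d}\tau(W)\Big)^{1/2}\lesssim\sqrt M\int_{\T^d}\tau(v).$$
As $\eps\to0$, the last integral tends to
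$\int\tau((\sum b_n)^{1/2})\lesssim\tau((\sum a_n)^{1/2})$. By Lemma
\ref{key} this is $\lesssim\|(y_n)\|_c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{crit}]
In this proof the constants may depend on the bound that is assumed. The
implication (ii)$\Rightarrow$(iii) is clear.

(i)$\Rightarrow$(ii). The bound on $H_1^c$ follows from Theorem
\ref{hardy}. For $H_1^r$, put $\eps_{-1}=0$ and use \eqref{split} to write
$$\sum_n\eps_nR_n=\sum_n\eps_n\sum_{j_n\le j<j_{n+1}}G_j
+\sum_n(\eps_{n-1}-\eps_n)F_{j_n}.$$
The first sum is bounded on $H_1^r$ by Lemma \ref{LP}(i) and (ii). In the
second, we treat each $\nu\ne0$ separately. For $x\in\Sc$, put
$$y_n=\alpha_{z_{j_n,\nu}}\Gamma_\nu(2^{-j_n}D)x,\qquad\delta_n=-2^{j_n}\theta\nu .$$
By \eqref{left}, the corresponding term of $F_{j_n}x$ is
$c_{j_n,\nu}\,\alpha_{\delta_n}(y_n)\,u_{2^{j_n}\nu}$. Its spectrum lies in
$\{|\xi|\approx2^{j_n}\}$, and the unitary on the right does not affect the
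row square function. By (i), the points $\delta_n$ satisfy the hypothesis
of Lemma \ref{shift} with $M\lesssim\sup_kN_k$. So Lemma \ref{LP}(ii),
Lemma \ref{shift} and Lemma \ref{LP}(i), in this order, give
\begin{equation}\label{row}
\Big\|\sum_n(\eps_{n-1}-\eps_n)c_{j_n,\nu}\,u_{2^{j_n}\nu}\,y_n\Big\|_{H_1^r}
\lesssim\|(\alpha_{\delta_n}y_n)\|_r\lesssim\|(y_n)\|_r\lesssim\|x\|_{H_1^r}.
\end{equation}

(iii)$\Rightarrow$(i). Let $\omega$ be an ordering as in (iii), and let
$\M=B(\ell_2)$. Fix a coordinate vector $e$ of $\R^d$ and put
$\delta_n=2^{j_n}\theta e$. Since $\Gamma_{-e}(e/2)=1/2$, we can choose
$0<c_0\le1/20$ such that $\Gamma_{-e}$ does not vanish on
$E=\{|\xi-e/2|_\infty\le c_0\}$.

Step 1: we isolate the frequency shifts. Let $(x_n)_{n\ge1}$ be a finite
family in $\Sc$, where $x_n$ has spectrum in $2^{j_n}E$. By \eqref{Pi},
$\Pi_jx_n=0$ for $j<j_n$ and $\Pi_jx_n=x_n$ for $j>j_n$. For $j=j_n$, only
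$\nu=0$ and $\nu=-e$ contribute. So \eqref{left} gives
\begin{equation}\label{two}
\Pi_{j_n}x_n=\Gamma_0(2^{-j_n}D)x_n+u_{-2^{j_n}e}\,m_n(D)\,\Gamma_{-e}(2^{-j_n}D)x_n,
\end{equation}
where $m_n$ is a unimodular function on $\Z^d$ independent of $x_n$.

Suppose first that all the indices $n$ have the same parity. Then the sum
of the corresponding $R_{n-1}$ maps $\sum_nx_n\otimes e_{n1}$ to
$\sum_n\Pi_{j_n}x_n\otimes e_{n1}$, where the $e_{nl}$ are matrix units.
The $H_1$-norm of the first element is $\lesssim\|(x_n)\|_c$ by Lemma
\ref{LP}(ii). The $L_1$-norm of the second is $\|(\Pi_{j_n}x_n)\|_c$. Hence
$$\|(\Pi_{j_n}x_n)\|_c\lesssim\|(x_n)\|_c .$$
Splitting by parity removes the restriction on the indices. Using $e_{1n}$
instead of $e_{n1}$ gives the same inequality for rows.

For every $\rho\in C_c^\infty(\R^d)$, the map
$(x_n)\mapsto(\rho(2^{-j_n}D)x_n)$ is bounded on such families in both
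norms, by \eqref{mult} and Lemma \ref{key}. Taking $\rho=\Gamma_0$ disposes
of the first term of \eqref{two}. Taking $\rho=1/\Gamma_{-e}$ on $E$ removes
the cutoff in the second. With \eqref{left} we obtain
\begin{equation}\label{both}
\|(m_n(D)x_n)\|_c\lesssim\|(x_n)\|_c,\qquad
\|(\alpha_{\delta_n}m_n(D)x_n)\|_r\lesssim\|(x_n)\|_r .
\end{equation}

Step 2: we pass to scalar functions, by the Toeplitz transference of
\cite{NR} (see also \cite{CXY}). Let $f_n$ be trigonometric polynomials on
$\T^d$ with spectrum in $2^{j_n}E$. For a cube $B\subset\Z^d$, put
$$x_n=\big(\hat f_n(a-b)\,u_au_b^*\big)_{a,b\in B}.$$
Since $u_au_b^*$ is a scalar multiple of $u_{a-b}$, applying a Fourier
multiplier to $x_n$ amounts to applying it to $f_n$. Conjugation by the
diagonal unitary $\mathrm{diag}(u_a)$ turns every $x_n$ into the Toeplitz
matrix $(\hat f_n(a-b))_{a,b\in B}$. As $B$ increases to $\Z^d$, the
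normalized moments of $\sum x_n^*x_n$ and of $\sum x_nx_n^*$ therefore
converge to those of $\sum|f_n|^2$. These operators are uniformly bounded.
So $|B|^{-1}\|(x_n)\|_c$ and $|B|^{-1}\|(x_n)\|_r$ both tend to
$\|(f_n)\|_{L_1(\T^d;\ell_2)}$.

By \eqref{both}, the maps
$$(f_n)\mapsto(m_n(D)f_n),\qquad(f_n)\mapsto\big((m_n(D)f_n)(\cdot+\delta_n)\big)$$
are thus bounded in $L_1(\T^d;\ell_2)$ on these families. The isometry
$f\mapsto\overline{f(-\,\cdot)}$ conjugates Fourier coefficients, so the
first map remains bounded when $m_n$ is replaced by $\overline{m_n}$.
Composing, we get
\begin{equation}\label{scalar}
\|(f_n(\cdot+\delta_n))\|_{L_1(\T^d;\ell_2)}\lesssim\|(f_n)\|_{L_1(\T^d;\ell_2)} .
\end{equation}

Step 3: we test \eqref{scalar}. Let $k\ge1$, and let $J$ be a finite set of
indices $n\ge k$ such that the points $\delta_n$, $n\in J$, are at mutual
distances at least $2^{-j_k}$. Let $g$ be the product Fej\'er kernel of
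degree $\lfloor c_02^{j_k}\rfloor$ in each variable. Then $\|g\|_1=1$, and
the integral of $g$ over $\{|s|_\infty<2^{-j_k-1}\}$ is bounded below. Take
$f_n(s)=\exp(2\pi i\,2^{j_n-1}s\cdot e)\,g(s)$ for $n\in J$. The right side
of \eqref{scalar} is $|J|^{1/2}$. The left side is $\gtrsim|J|$, because
the translated cubes are disjoint. Hence $|J|\le C$, with $C$ independent
of $k$.

A maximal such $J$ gives a covering of $\{\delta_n:n\ge k\}$ by at most $C$
balls of radius $2^{-j_k}$. This holds for each of the $d$ columns of
$\theta$, so $N_k\le C^d$.
\end{proof}

\begin{corollary}\label{fdd}
For every $\theta$, the space $H_1(\T^d_\theta)$ has a completely
unconditional finite-dimensional decomposition. Its blocks are spanned by
consecutive generations of the orthonormal wavelets $w_I^\epsilon$.
\end{corollary}

\begin{proof}
By compactness, the sequence $(2^j\theta)$ has a limit point $\theta_*$
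modulo $\Z$. Choose successively $j_n>j_{n-1}$ such that $2^{j_n}\theta$ is
within $2^{-j_{n-1}}$ of $\theta_*$. The balls of radius $2^{-j_k}$ centered
at $\theta_*$ and at $2^{j_k}\theta$ show that $N_k\le2$. So Theorem
\ref{crit} applies. For $\M=\mathbb C$ the projections $R_n$ have finite
rank, and the span of their ranges is the dense subspace $\Sc$.
\end{proof}

\begin{corollary}\label{rational}
The following are equivalent:
\begin{enumerate}[{\rm(i)}]
\item all the entries of $\theta$ are rational;
\item for some ordering, $\Hw_1^c=H_1^c$ and $\Hw_1^r=H_1^r$ with
equivalent norms when $\M=B(\ell_2)$;
\item for some ordering, $(Q_j)$ is completely unconditional.
\end{enumerate}
If $\theta$ has an irrational entry, then the Weyl ordering does not even
give $\Hw_1^c=H_1^c$ for $\M=B(\ell_2)$.
\end{corollary}

\begin{proof}
Take $j_n=n$. If (i) holds, then $2^j\theta$ takes finitely many values
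modulo $\Z$, so $\sup_kN_k<\infty$. Take $\omega=\omega_\theta$. The last
two inequalities in \eqref{row}, together with \eqref{split} and Lemma
\ref{LP}(i), give $\|x\|_{\Hw_1^r}\lesssim\|x\|_{H_1^r}$. The converse
inequality is Lemma \ref{LP}(ii). With Theorem \ref{hardy}, this proves
(ii). Clearly (ii) implies (iii).

Assume (iii). By Theorem \ref{crit}, $\sup_kN_k<\infty$. So the set $Y$ of
limit points of $(2^j\theta)$ modulo $\Z$ is finite. Since $2Y\subset Y$,
every point of $Y$ has a finite orbit under doubling, and is therefore
rational. The distance from $2^j\theta$ to $Y$ tends to $0$. Once it is
small enough, it doubles at each step. So it is eventually $0$, and (i)
follows.

Finally, for $\omega=1$, formula \eqref{Pi} shows that
$Q_j(x^*)=(Q_jx)^*$. Hence the column identity would imply the row identity
and thus (ii).
\end{proof}

\begin{remark}
The negative part of Corollary \ref{rational} concerns Meyer's dyadic basis
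with an arbitrary ordering. We do not know whether, for every irrational
$\theta$, some other orthogonal decomposition into dyadic frequency bands
characterizes $H_1^c$ and $H_1^r$ at once. The proof of Corollary \ref{fdd}
uses the compactness of the torus, and we have not obtained its analogue
for $H_1^c+H_1^r$ on $\R^d_\theta$ with $\theta\ne0$. For the column spaces
alone, Theorem \ref{hardy} shows that the single generations are
unconditional, uniformly in $\M$, for every $\theta$ and in both settings.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BCPY} T. N. Bekjan, Z. Chen, M. Perrin and Z. Yin, Atomic
decomposition and interpolation for Hardy spaces of noncommutative
martingales, \emph{J. Funct. Anal.} 258 (2010).

\bibitem{Ca} L. Carleson, An explicit unconditional basis in $H^1$,
\emph{Bull. Sci. Math.} 104 (1980).

\bibitem{CXY} Z. Chen, Q. Xu and Z. Yin, Harmonic analysis on quantum tori,
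\emph{Comm. Math. Phys.} 322 (2013).

\bibitem{FHW} Z. Fan, G. Hong and W. Wang, Operator-valued Hardy spaces and
BMO spaces on spaces of homogeneous type, arXiv:2311.15775.

\bibitem{Fi} T. Figiel, On equivalence of some bases to the Haar system in
spaces of vector-valued functions, \emph{Bull. Polish Acad. Sci. Math.} 36
(1988).

\bibitem{FJ} M. Frazier and B. Jawerth, A discrete transform and
decompositions of distribution spaces, \emph{J. Funct. Anal.} 93 (1990).

\bibitem{GJP} A. M. Gonz\'alez-P\'erez, M. Junge and J. Parcet, Singular
integrals in quantum Euclidean spaces, \emph{Mem. Amer. Math. Soc.} 272
(2021).

\bibitem{HWW} G. Hong, W. Wang and X. Wu, Wavelet characterizations of
operator-valued Hardy spaces, \emph{Int. Math. Res. Not.} (2023).

\bibitem{HY} G. Hong and Z. Yin, Wavelet approach to operator-valued Hardy
spaces, \emph{Rev. Mat. Iberoam.} 29 (2013), 293--313.

\bibitem{JX} M. Junge and Q. Xu, Noncommutative maximal ergodic theorems,
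\emph{J. Amer. Math. Soc.} 20 (2007).

\bibitem{Ma} B. Maurey, Isomorphismes entre espaces $H_1$, \emph{Acta Math.}
145 (1980).

\bibitem{Mei} T. Mei, Operator valued Hardy spaces, \emph{Mem. Amer. Math.
Soc.} 188 (2007).

\bibitem{Me} Y. Meyer, \emph{Wavelets and operators}, Cambridge University
Press, 1992.

\bibitem{NR} S. Neuwirth and \'E. Ricard, Transfer of Fourier multipliers
into Schur multipliers and sumsets in a discrete group, \emph{Canad. J.
Math.} 63 (2011).

\bibitem{PX} G. Pisier and Q. Xu, Non-commutative martingale inequalities,
\emph{Comm. Math. Phys.} 189 (1997).

\bibitem{Ri} \'E. Ricard, $H^1$ n'a pas de base compl\`etement
inconditionnelle, \emph{C. R. Acad. Sci. Paris S\'er. I Math.} 331 (2000).

\bibitem{Wo} P. Wojtaszczyk, The Franklin system is an unconditional basis
in $H_1$, \emph{Ark. Mat.} 20 (1982).

\bibitem{XXX} R. Xia, X. Xiong and Q. Xu, Characterizations of
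operator-valued Hardy spaces and applications to harmonic analysis on
quantum tori, \emph{Adv. Math.} 291 (2016).

\end{thebibliography}

\end{document}
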